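\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Hh{{\mathbb H}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\Cc{{\mathcal C}}
\def\N{{\mathcal N}}
\def\F{{\mathcal F}}
\def\J{{\mathcal J}}
\def\Ok{{\mathcal O}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Chow rings and Riemann--Roch on compact analytic spaces]{Chow rings and the Riemann--Roch theorem on compact analytic spaces}
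\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Grothendieck--Riemann--Roch formula, read in the rational Chow ring of a projective manifold, is false for holomorphic mappings from compact complex manifolds. Hence the Chow ring has no extension to compact complex manifolds in which the formula holds.

We then construct the closest possible substitute. It is a graded ring $\mathcal C(X)$, defined for every compact complex manifold and spanned by direct images of products of first Chern classes. The Riemann--Roch formula holds in it for all holomorphic mappings, and it is universal with this property. The construction extends to singular spaces. For projective $X$ the ring $\mathcal C(X)$ is a quotient of the rational Chow ring, in general a proper one, and it still satisfies Mumford's infinite-dimensionality theorem.
\end{abstract}

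\maketitle

\section{Introduction}

Unless the contrary is stated, analytic spaces in this paper are reduced and compact, and manifolds are complex, compact and connected. Mappings are holomorphic but are not assumed to be projective. We let $K(X)$ denote the Grothendieck group of coherent sheaves on $X$ and $\A(X)$ the Chow group, \emph{both tensored with $\Q$}. By Grauert's theorem a mapping $f\colon W\to X$ induces $f_!=\sum(-1)^qR^qf_*\colon K(W)\to K(X)$. When $W$ and $X$ are projective manifolds their Chow groups are rings, and Grothendieck's Riemann--Roch formula
\begin{equation}\label{rr}
\td_X\,\ch(f_!\xi)=f_*\big(\td_W\,\ch(\xi)\big),\quad \xi\in K(W),
\end{equation}
holds in $\A(X)$. The problem of removing projectivity from this theorem goes back, for schemes, to \cite[Exp.~XIV]{SGA6}.

A general manifold has too few subvarieties for \eqref{rr} to make sense in $\A(X)$. Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger, \cite{AESWY}, enlarged the group of cycles by \emph{generalized cycles}, which are direct images of products of Chern forms under arbitrary proper mappings. They obtained a group $\B(X)$ that carries Chern and Segre classes. They compared it with the Chow group in cohomology, and showed that there are no natural mappings between the two groups themselves. The known analytic versions of \eqref{rr} are cohomological as well. O'Brian, Toledo and Tong, \cite{OTT}, proved it in Hodge cohomology, see also \cite{Gri2,CS}; Levy, \cite{Levy}, in topological $K$-homology, allowing singularities; and Bismut, Shen and Wei, \cite{BSW}, in Bott--Chern cohomology. Grivaux, \cite{Gri1}, proved it in Deligne cohomology for projective mappings.

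One is thus led to ask whether the Chow ring itself, together with \eqref{rr}, extends to all manifolds. Our first aim is to show that it does not. Our second aim is to construct the finest theory in which \eqref{rr} does hold, and to compare it with the Chow ring. We begin by making the question precise.

\begin{df}
A \emph{Riemann--Roch theory} $T$ assigns to each manifold $X$ a commutative graded $\Q$-algebra $T(X)=\oplus_0^{\dim X}T^p(X)$ and a ring homomorphism $\ch\colon K(X)\to T(X)$. To each mapping $f\colon W\to X$ it assigns, functorially, a homomorphism of graded algebras $f^*$ and a linear mapping $f_*$ of degree $\dim X-\dim W$, related by the projection formula. We require that $\ch$ commutes with pull-backs, that $\ch(L)=\exp c_1(L)$ with $c_1(L)\in T^1(X)$ for each line bundle $L$, and that \eqref{rr} holds for all $f$. Here $\td_X$ is the usual polynomial in the components of $\ch(TX)$.
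\end{df}

By the results just quoted, Hodge cohomology and Bott--Chern cohomology are examples. Below, ``very general'' means that the periods avoid a countable union of proper analytic subsets.

\begin{thm}[Failure of Riemann--Roch in the Chow ring]\label{fail}
Let $X$ be a very general product of two elliptic curves. There are a holomorphic fibre bundle $f\colon W\to X$, whose fibre is an abelian surface, and a line bundle $L\to W$ with $L^{\otimes2}$ trivial, such that
$$
\ch(f_!L)=0\quad\text{and}\quad \ch(f_!\Ok_W)\neq0\quad\text{in }\A(X).
$$
In particular, no Riemann--Roch theory agrees with the Chow ring and its Chern character on projective manifolds.
\end{thm}

The last statement follows because $2c_1(L)=0$, so that $\ch(L)=\ch(\Ok_W)$ in any theory. The obstruction is therefore independent of how one tries to define $f_*$ and $\td_W$. Nor is it special to tori:

\begin{thm}\label{dyn}
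Let $g$ be an automorphism of a manifold $F$ such that the Lefschetz numbers of $g^k$ tend to infinity in absolute value. Then for some $p\ge1$ there is a fibre bundle $f\colon W\to X$ with fibre $F$ over a product of $p$ elliptic curves such that
$$
\ch_p\Big(f_!\sum_i(-1)^i\Omega^i_{W/X}\Big)
$$
is nonzero in $\A^p(X)$, although it vanishes in every Riemann--Roch theory. If $F$ has no rational cohomology of odd degree one can take $p=2$.
\end{thm}

This applies, with $p=2$, to every automorphism of positive entropy of a K3 surface or a rational surface.

\smallskip
We now turn to the substitute. If $V$ is a manifold of dimension $v$, then the element
\begin{equation}\label{nu}
\nu=(1-L_0)(1-L_1)\cdots(1-L_v)\in K(V),
\end{equation}
where $L_i$ are line bundles, has vanishing Chern character in any theory, for degree reasons. By \eqref{rr} so has $\kappa_*\nu:=\pr_{X!}(\kappa\cdot\pr_V^*\nu)$ for each correspondence $\kappa\in K(V\times X)$. For a manifold $X$ we let $\N(X)\subset K(X)$ be the span of all these $\kappa_*\nu$, with $V$ varying. For a general space $X$ we let $\N(X)$ be the sum of $\tau_!\N(W)$ over all mappings $\tau\colon W\to X$ from manifolds. Put
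$$
\Cc(X)=K(X)/\N(X).
$$
It turns out that these necessary relations are also sufficient.

\begin{thm}[The universal Riemann--Roch theory]\label{univ}
On manifolds, $\Cc$ has a natural structure of Riemann--Roch theory in which $\ch$ is the quotient mapping. For every Riemann--Roch theory $T$, the Chern character factors through a unique homomorphism of graded rings $\Cc(X)\to T(X)$, and this commutes with all $f^*$ and $f_*$. The space $\Cc^p(X)$ is spanned by the classes
\begin{equation}\label{gen}
\tau_*\big(c_1(L_1)\cdots c_1(L_r)\big),\quad \tau\colon W\to X,\quad \dim W-r=\dim X-p,
\end{equation}
where $W$ is a manifold.
\end{thm}

Thus $\Cc(X)$ is a ring of generalized cycles, in which one remembers the line bundles and not only their Chern forms. On singular spaces we get an analytic counterpart of the theorem of Baum, Fulton and MacPherson, \cite{BFM}. In this context we denote the quotient mapping $K(X)\to\Cc(X)$ by $\Td$.

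\begin{thm}\label{sing}
For each analytic space $X$ there is a grading $\Cc(X)=\oplus_0^{\dim X}\Cc_k(X)$, preserved by all $f_!$, and there are cycle mappings $\A_k(X)\to\Cc_k(X)$, $Z\mapsto[Z]$, that commute with push-forward. If $Z\subset X$ is an irreducible subvariety, then $\Td(\Ok_Z)=[Z]$ plus terms of lower dimension. If $X$ is a manifold of dimension $n$, there are isomorphisms $\Cc^{n-k}(X)\simeq\Cc_k(X)$ under which $\ch(\xi)\td_X$ corresponds to $\Td(\xi)$.
\end{thm}

Our last result shows that something of the Chow ring is lost in $\Cc(X)$, but that what remains is not of cohomological nature.

\begin{thm}\label{comp}
Let $X$ be a projective manifold of dimension $n$.

\smallskip\noindent
(i) The cycle mapping $\A(X)\to\Cc(X)$ is a surjective ring homomorphism, and its kernel consists of homologically trivial classes.

\smallskip\noindent
(ii) If $X$ has a nonzero holomorphic $p$-form, then $\Cc^n(X)$ is not spanned by the points of any subvariety of dimension less than $p$. In particular, if $p\ge2$ there are zero-cycles with vanishing degree and Albanese class that are nonzero in $\Cc^n(X)$.

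\smallskip\noindent
(iii) If $X$ is as in Theorem~\ref{fail}, then the kernel of $\A^2(X)\to\Cc^2(X)$ has infinite dimension.
\end{thm}

Part (ii) strengthens the theorem of Mumford and Roitman, \cite{Mum,Roit}. Its proof combines the spreading argument of Bloch and Srinivas, \cite{BlS}, with \cite{OTT}. The proof of Theorem~\ref{univ} rests on Nori's idea, \cite{Nori}, of deducing Riemann--Roch from a fixed point formula on $W\times W$, and we pass to the quotient by the involution as R\"ossler does in \cite{Ros}. Applying \eqref{rr} to the structure sheaf of a family of tori is van der Geer's method, \cite{Geer}, for the top Chern class of the Hodge bundle. The zero-cycles that occur in Theorem~\ref{fail} are of the kind studied by Esnault and Levine, \cite{EL}, in connection with the Steinberg relation.

We work with rational coefficients only. The manifolds $W$ in Theorems~\ref{fail} and~\ref{dyn} are not K\"ahler, and we do not know whether the Chow ring extends to a Riemann--Roch theory on K\"ahler manifolds.

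\section{Preliminaries}\label{prel}

A coherent sheaf with support in an analytic subset $Z$ is filtered by $\Ok_Z$-modules, and so it has a well-defined class in $K(Z)$. A bounded complex with coherent cohomology has the class $\sum(-1)^q[\mathcal H^q]$. On a manifold the derived tensor product makes $K(X)$ a ring, and mappings between manifolds have derived pull-backs $f^*$. We freely use the projection formula, the K\"unneth formula, base change in Tor-independent squares and the self-intersection formula, as well as their equivariant versions for an involution; cf.\ \cite{BS} and the appendix of \cite{Gri1}. If $\rho$ is a modification between manifolds, or the projection of a bundle of complete flags, then $\rho_!1=1$ and hence
\begin{equation}\label{split}
\rho_!\rho^*=\id.
\end{equation}

\begin{lma}\label{span}
For any space $X$, $K(X)$ is spanned by the classes $\tau_!E$, where $\tau\colon W\to X$ is a resolution of an irreducible subvariety and $E\to W$ is a vector bundle. It is also spanned by the classes $\tau_!L$, where $W$ is any manifold and $L$ is a line bundle.
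\end{lma}

\begin{proof}
By induction over the dimension of the support it is enough to consider a coherent $\Ok_Z$-module $\F$, with $Z$ irreducible, modulo sheaves with smaller support. There is a resolution $\tau$ of $Z$ such that $\tau^*\F$ modulo torsion is a vector bundle $E$, see, e.g., \cite{Gri1}. The kernel and cokernel of $\F\to\tau_*E$, and the higher direct images of $E$, have smaller support. The second statement follows from \eqref{split} for the flag bundle of $E$.
\end{proof}

\begin{lma}\label{mv}
Let $\pi\colon X'\to X$ be a proper mapping that is an isomorphism outside the analytic subset $i\colon Z\hookrightarrow X$, and let $j\colon D=\pi^{-1}Z\hookrightarrow X'$. Then
$$
K(D)\xrightarrow{(\pi_!,-j_!)}K(Z)\oplus K(X')\xrightarrow{i_!+\pi_!}K(X)\to0
$$
is exact.
\end{lma}

\begin{proof}
Let $C$ be the cokernel of the first mapping. Given a coherent sheaf $\F$ on $X$, choose a coherent sheaf $\F'$ on $X'$ and a morphism $\F\to\pi_*\F'$ that is an isomorphism outside $Z$. The cone $Q$ of $\F\to R\pi_*\F'$ has a class in $K(Z)$. Put $\Phi(\F)=(-[Q],[\F'])\in C$. This element is mapped to $[\F]$ in $K(X)$.

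One possible choice of $\F'$ is the ordinary inverse image of $\F$. It maps to any other choice by a morphism whose cone has a class $\gamma\in K(D)$, and the two values of $\Phi(\F)$ differ by $(-\pi_!\gamma,j_!\gamma)$. Thus $\Phi(\F)$ is independent of the choice. Given an exact sequence $0\to\F_1\to\F_2\to\F_3\to0$, let $\F_2'$ and $\F_3'$ be the inverse images and let $\F_1'$ be the kernel of $\F_2'\to\F_3'$. The three cones then form an exact triangle, so $\Phi$ is additive. The choice $\F'=0$ shows that $\Phi(i_!\alpha)=(\alpha,0)$, and the choice $\F=\pi_*\F'$ then shows that $\Phi(\pi_!\beta)=(0,\beta)$. Hence $\Phi$ is an inverse of $C\to K(X)$.
\end{proof}

In Section~\ref{fam} we need the Riemann--Roch theorem in Hodge cohomology without compactness. On any complex manifold $Y$, coherent sheaves have a Chern character in $\oplus_kH^k(Y,\Omega^k_Y)$ that is additive, multiplicative and compatible with derived pull-backs, and \eqref{rr} holds for it whenever $f$ is proper, see \cite{OTT,Gri2}.

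\section{The ring $\Cc(X)$}\label{ring}

In this section all spaces are manifolds. Pull-backs, push-forwards and products are given by correspondences, and correspondences can be composed. Hence these operations preserve $\N$. It follows that $\Cc(X)$ is a ring, with operations $f^*$ and $f_!$ that satisfy the projection formula. By \eqref{split} the pull-back to a flag bundle is injective on $\Cc(X)$, so we have a splitting principle. By definition $1-L$ is nilpotent in $\Cc(X)$ for each line bundle $L$. Thus $E-\rank E$ is nilpotent for each vector bundle $E$, and
$$
\theta_X:=\sum_p\Omega_X^p
$$
is invertible in $\Cc(X)$.

We will obtain the grading from an Adams operation. Since coherent sheaves need not have global resolutions by vector bundles, we define it directly. Let $Y$ be a manifold with an involution $\sigma$, and let $\epsilon$ be the sign character. We let $\bar K(Y)$ be the rational Grothendieck ring of $\sigma$-equivariant coherent sheaves modulo the ideal generated by $1+\epsilon$. An induced sheaf $\F\oplus\sigma^*\F$ is isomorphic to its twist by $\epsilon$, so it vanishes in $\bar K(Y)$. If $\sigma$ acts trivially on $Y$, we identify $\bar K(Y)$ with $K(Y)$ by taking the invariant part minus the anti-invariant part.

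Let $\sigma$ interchange the factors of $X\times X$, and let $\Delta_X\colon X\to X\times X$ be the diagonal.

\begin{lma}\label{sq}
The assignment $\F\mapsto\F\boxtimes\F$ defines a ring homomorphism $\Sq\colon K(X)\to\bar K(X\times X)$ such that $\Sq f^*=(f\times f)^*\Sq$ and $\Sq f_!=(f\times f)_!\Sq$.
\end{lma}

\begin{proof}
If $0\to\F'\to\F\to\F''\to0$ is exact, then $\F\boxtimes\F$ has an equivariant filtration whose quotients are $\F'\boxtimes\F'$, an induced sheaf, and $\F''\boxtimes\F''$. Thus $\Sq$ is additive, and we extend it $\Q$-linearly. If $C$ is a bounded complex with coherent cohomology $\mathcal H^q$, then the cohomology of $C\boxtimes C$ consists of induced sheaves and the sheaves $\epsilon^q\,\mathcal H^q\boxtimes\mathcal H^q$ in degree $2q$. Hence $\Sq[C]=[C\boxtimes C]$. The lemma now follows since $\boxtimes$ commutes with derived tensor products, pull-backs and direct images.
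\end{proof}

We put $\psi=\Delta_X^*\Sq$. This is a ring endomorphism of $K(X)$ that commutes with pull-backs, and $\psi(L)=L^2$ for line bundles. Since the conormal bundle of the diagonal is $\epsilon\,\Omega_X^1$, the self-intersection formula reads
\begin{equation}\label{self}
\Delta_X^*\Delta_{X!}\zeta=\theta_X\zeta,\quad\zeta\in K(X).
\end{equation}

\begin{prop}\label{arr}
For each $f\colon W\to X$ and $\xi\in K(W)$ we have
$$
\theta_X^{-1}\psi(f_!\xi)=f_!\big(\theta_W^{-1}\psi(\xi)\big)\quad\text{in }\Cc(X).
$$
Moreover, $\psi$ preserves $\N(X)$.
\end{prop}

\begin{proof}
Let $\eta=\Sq\xi$. We claim that there is a $\zeta\in K(W)$, independent of $f$, such that
\begin{equation}\label{claim}
\Delta_X^*(f\times f)_!\big(\eta-\Delta_{W!}\zeta\big)\in\N(X).
\end{equation}
This is trivial if $W$ is a point. Otherwise let $b\colon B\to W\times W$ be the blow-up along the diagonal. The exceptional divisor $D$ is the fixed locus of $\sigma$ on $B$. Hence $H=B/\sigma$ is a manifold, and $q\colon B\to H$ is a double cover branched along $D$. The anti-invariant part of $q_*\Ok_B$ is a line bundle $M$, and $q^*M=\epsilon\,\Ok(-D)$ as equivariant bundles. In $\bar K(B)$ we thus have $[\Ok_D]=1+q^*M$, that is,
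$$
2=[\Ok_D]+q^*(1-M).
$$
Raising this to the power $r=\dim H+1$ we get
$$
2^r=[\Ok_D]\cdot\alpha+q^*\nu,\qquad\nu=(1-M)^r,
$$
for some $\alpha\in\bar K(B)$. Notice that $\nu$ is of the form \eqref{nu}. Now multiply by $2^{-r}b^*\eta$ and apply $b_!$. Since $b$ maps $D$ into the diagonal, we obtain
$$
\eta=\Delta_{W!}\zeta+2^{-r}b_!(b^*\eta\cdot q^*\nu)
$$
for some $\zeta\in K(W)$. The mapping $\Gamma=(q,(f\times f)\circ b)\colon B\to H\times X\times X$ is equivariant if $\sigma$ acts trivially on $H$. Put
$$
\kappa=(\id_H\times\Delta_X)^*\,\Gamma_!\,b^*\eta\in\bar K(H\times X)=K(H\times X).
$$
By the projection formula and base change,
$$
\Delta_X^*(f\times f)_!\,b_!(b^*\eta\cdot q^*\nu)=\pr_{X!}(\kappa\cdot\pr_H^*\nu)=\kappa_*\nu,
$$
and \eqref{claim} follows.

By Lemma~\ref{sq}, \eqref{claim} and \eqref{self} we have in $\Cc(X)$ that
$$
\psi(f_!\xi)=\Delta_X^*(f\times f)_!\eta=\Delta_X^*\Delta_{X!}f_!\zeta=\theta_Xf_!\zeta.
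$$
For $f=\id$ this says that $\psi(\xi)=\theta_W\zeta$ in $\Cc(W)$, and so the formula is proved.

Finally, if $\nu$ is as in \eqref{nu}, then $\psi(\nu)=\nu\prod(1+L_i)$ is in $\N(V)$. The formula, applied to $\pr_X\colon V\times X\to X$, shows that $\psi(\kappa_*\nu)$ vanishes in $\Cc(X)$.
\end{proof}

Thus $\psi$ acts on $\Cc(X)$, and $\psi':=\theta_X^{-1}\psi$ commutes with all $f_!$.

\begin{df}
For $p,k\in\Z$ we let $\Cc^p(X)$ be the eigenspace of $\psi$ in $\Cc(X)$ with eigenvalue $2^p$, and $\Cc_k(X)$ the eigenspace of $\psi'$ with eigenvalue $2^{-k}$.
\end{df}

Clearly $\Cc^p\cdot\Cc^q\subset\Cc^{p+q}$, and pull-backs preserve $\Cc^p$. For a line bundle $L$ the finite sum
$$
c_1(L):=\log L=-\sum_{k\ge1}(1-L)^k/k
$$
is in $\Cc^1(X)$. It is additive in $L$, and $L=\exp c_1(L)$. If $E$ is a vector bundle with flag bundle $\rho$, then $\rho^*E=\sum e^{x_i}$, where the Chern roots $x_i$ are first Chern classes. Hence $\rho^*E$, and so also $E$, is annihilated by $\prod_{p=0}^m(\psi-2^p)$ for some $m$. Therefore $E=\sum_{p\ge0}\ch_p(E)$, where $\ch_p(E)\in\Cc^p(X)$ and $\rho^*\ch_p(E)=\sum x_i^p/p!$. Each symmetric power series in the Chern roots thus defines an element in $\oplus_{p\geq0}\Cc^p(X)$.

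In particular, we have the invertible element $\td_X=\prod x_i/(1-e^{-x_i})$, where $x_i$ are the Chern roots of $TX$. Since $\theta_X=\prod(1+e^{-x_i})$, we get $\psi(\td_X)=2^n\theta_X^{-1}\td_X$, where $n=\dim X$. It follows that
\begin{equation}\label{pd}
\Cc^{n-k}(X)\to\Cc_k(X),\quad a\mapsto a\cdot[X],\qquad\text{where }[X]:=\td_X^{-1},
\end{equation}
is an isomorphism. For $f\colon W\to X$ we define
\begin{equation}\label{push}
f_*a=\td_X\,f_!(\td_W^{-1}a).
\end{equation}
This is functorial and satisfies the projection formula. Since $f_!$ preserves $\Cc_k$, it follows from \eqref{pd} that $f_*$ has degree $\dim X-\dim W$.

\begin{prop}\label{grad}
We have $\Cc(X)=\oplus_0^n\Cc^p(X)$, and $\Cc^p(X)$ is spanned by the classes \eqref{gen}. The component in $\Cc^0(X)$ of a coherent sheaf is its generic rank.
\end{prop}

\begin{proof}
By Lemma~\ref{span}, $\Cc(X)$ is spanned by the elements
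$$
\td_X\,\tau_!E=\tau_*(\td_W E),
$$
where $\tau\colon W\to X$ is a resolution of a subvariety $Z$. Such an element is a finite sum of homogeneous classes whose degrees are at least the codimension of $Z$. Hence $\Cc(X)=\oplus_{p\ge0}\Cc^p(X)$. If $Z=X$, then $\tau_!1=1$, so $\tau_*\td_W=\td_X$ and thus $\tau_*1=1$. The component of degree $0$ of $\tau_!E$ is therefore $\rank E$ if $Z=X$, and $0$ otherwise. This gives the last statement.

Let $\rho\colon W'\to W$ be the fibre product of the flag bundles of $TW$ and $E$. Then $\rho_*\td_{W'}=\td_W$, so $\tau_*(\td_WE)=(\tau\rho)_*(\td_{W'}\rho^*E)$. Both $TW'$ and $\rho^*E$ are filtered by line bundles. Hence the classes \eqref{gen} span. If $p>n$, then $r>\dim W$ in \eqref{gen}. The product of first Chern classes is then a multiple of an element \eqref{nu}, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Formula \eqref{rr} in $\Cc$ is just \eqref{push}. In view of Proposition~\ref{grad} it only remains to prove the universal property.

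Let $T$ be a Riemann--Roch theory. As noticed in the introduction, its Chern character vanishes on $\N(X)$. It thus factors through a unique ring homomorphism $\lambda\colon\Cc(X)\to T(X)$. This commutes with pull-backs, and $\lambda c_1(L)=c_1(L)$. If $\rho\colon X'\to X$ is a flag bundle, then $\rho_*(\td_{X'}\rho^*a)=\td_Xa$ in $T(X)$ by \eqref{rr}, so $\rho^*$ is injective on $T(X)$. Hence $\lambda$ preserves each $\ch_p(E)$, and therefore $\td_X$. By \eqref{rr} it then commutes with $f_*$. It is graded since the classes \eqref{gen} span.
\end{proof}

In particular, $\Cc(X)$ maps to Bott--Chern cohomology by \cite{BSW}, and so $\Cc^0(X)=\Q$.

\section{Singular spaces, cycles and Segre classes}

By definition, $f_!$ maps $\N(W)$ to $\N(X)$ for any mapping $f\colon W\to X$ of analytic spaces.

\begin{prop}\label{psising}
For each space $X$ there is a unique endomorphism $\psi'$ of $\Cc(X)$ such that $\psi'\tau_!=\tau_!\psi'$ for all mappings $\tau\colon W\to X$ from manifolds.
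\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{span}. We prove existence by induction over $\dim X$. Let $X'$ be the disjoint union of resolutions of the irreducible components of $X$. Then $\pi\colon X'\to X$ is an isomorphism outside a nowhere dense analytic subset $Z$. With the notation in Lemma~\ref{mv}, consider
$$
K(Z)\oplus K(X')\to\Cc(X),\quad(\alpha,\beta)\mapsto i_!\psi'\alpha+\pi_!\psi'\beta.
$$
This mapping vanishes on the image of $K(D)$, since $K(D)$ is spanned by direct images from manifolds, and on these the two terms cancel. We thus get $\psi'\colon K(X)\to\Cc(X)$.

Let $\tau\colon W\to X$ and $\xi\in K(W)$. If $\tau(W)\subset Z$, then $\psi'\tau_!\xi=\tau_!\psi'\xi$ by the induction hypothesis. If not, there is a smooth modification $\mu\colon W'\to W$ such that $\tau\mu$ factors through $X'$. By \eqref{split} and Proposition~\ref{arr},
$$
\psi'\tau_!\xi=\psi'(\tau\mu)_!\mu^*\xi=\tau_!\mu_!\psi'\mu^*\xi=\tau_!\psi'\xi.
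$$
In particular, $\psi'$ vanishes on $\N(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}]
Let $\Cc_k(X)$ be the eigenspace of $\psi'$ with eigenvalue $2^{-k}$. By Lemma~\ref{span}, $\Cc(X)$ is spanned by direct images from manifolds of dimension at most $\dim X$. Hence $\Cc(X)=\oplus_0^{\dim X}\Cc_k(X)$, and all $f_!$ preserve the grading. For manifolds the required isomorphism is \eqref{pd}.

Let $g\colon W\to V$ be a surjective mapping of manifolds. If $\dim W>\dim V$, then $g_![W]=0$ since $\Cc_{\dim W}(V)=0$. Otherwise $g_*1$ is the component of degree $0$ of $g_!\Ok_W$, so $g_![W]=(\deg g)[V]$ by Proposition~\ref{grad}. For an irreducible subvariety $Z\subset X$ we put $[Z]=\tau_![W]$, where $\tau\colon W\to X$ is a resolution of $Z$. By what we just saw, this is independent of the resolution and compatible with push-forward of cycles. Moreover, $\Ok_Z-\tau_!\Ok_W$ comes from a subvariety of smaller dimension, and $\Td(\Ok_W)=\td_W\cdot[W]$. Thus $\Td(\Ok_Z)=[Z]$ plus terms of lower dimension.

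If $D$ is an irreducible hypersurface in a manifold $W$, the leading terms in the identity $\Ok_D=1-\Ok(-D)$ give $[D]=c_1(\Ok(D))\cdot[W]$. By additivity this holds for all divisors, so principal divisors have class $0$. Pushing forward from resolutions of subvarieties, we conclude that $Z\mapsto[Z]$ respects rational equivalence.
\end{proof}

\begin{remark}[Generalized cycles and Segre classes]
On a manifold $X$, Theorem~\ref{univ} shows that the image of $\Cc(X)$ in Bott--Chern cohomology is the $\Q$-span of the classes of the generalized cycles of \cite{AESWY}. Let $\J$ be a nonzero ideal sheaf on $X$, and let $\pi\colon X'\to X$ be a smooth modification such that $\pi^*\J=\Ok(-D)$. Then
$$
s_k(\J,X)=(-1)^{k-1}\pi_*\big(c_1(\Ok(D))^k\big)\in\Cc^k(X),\quad k\ge1,
$$
is independent of $\pi$ by the projection formula. If $\J$ is generated by a section $\varphi$ of a Hermitian bundle, with zero set $Z$, then the image of $s_k(\J,X)$ in Bott--Chern cohomology is the class of the Monge--Amp\`ere product $\mathbf 1_Z(dd^c\log|\varphi|^2)^k$, by \cite[Theorem~1.2]{AESWY}. These classes thus have canonical lifts to a Chow-type ring, where they can be multiplied and pulled back.
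\end{remark}

\begin{ex}
Let $X$ be a complex torus of dimension $n$, and let $\mathcal P$ be the Poincar\'e bundle on $\widehat X\times X$. For $a\in X$ let $L_a$ be the corresponding line bundle on $\widehat X$. Then $\mathcal P_*L_{-a}=(-1)^n\Ok_a$. Applying $\mathcal P_*$ to $\prod_0^n(1-L_{-a_i})$ we get
$$
\sum_{I\subset\{0,\ldots,n\}}(-1)^{|I|}\Big[\sum_{i\in I}a_i\Big]=0\quad\text{in }\Cc^n(X).
$$
This is Bloch's relation for abelian varieties, \cite{Bloch}. It holds in $\Cc^n(X)$ even if $X$ contains no curves, in which case there are no rational equivalences between zero-cycles at all.
\end{ex}

\section{Families of zero-cycles}\label{fam}

In this section $X$ is a projective manifold of dimension $n$, and parameter spaces are not compact. By a ball we mean a manifold biholomorphic to a ball, possibly of dimension $0$. We will repeatedly use that a second countable analytic space is a countable union of locally closed balls.

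The following lemma is well known, cf.\ \cite{BlS}.

\begin{lma}\label{spread}
Let $Q$ be a quasi-projective scheme and $\Theta$ a rational combination of algebraic vector bundles on $Q\times X$, all defined over an algebraically closed field $k\subset\C$. Assume that $t\in Q(\C)$ and that $\Theta_t=0$ in $K(X)$. Then the closure of $t$ over $k$ has a nonempty open subset $Q'$, defined over $k$ and thus containing $t$, such that $\Theta$ vanishes in the rational Grothendieck group of vector bundles on $Q'\times X$.
\end{lma}

\begin{proof}
Let $F\subset\C$ be the residue field of $t$ over $k$. The relation $\Theta_t=0$ involves finitely many bundles and exact sequences, and these are defined over a finitely generated $F$-algebra. Specializing at a closed point, and pushing forward along the resulting finite extension of $F$, we get the relation over $F$. It then extends to an open subset of the closure of $t$.
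\end{proof}

\begin{lma}\label{forms}
Let $S$ be a complex manifold, let $x_j\colon S\to X$ be mappings with graphs $\Gamma_j$, and let $a_j\in\Q$. If $\sum a_j\ch(\Ok_{\Gamma_j})=0$ in the Hodge cohomology of $S\times X$, then $\sum a_jx_j^*\omega=0$ for each holomorphic form $\omega$ on $X$.
\end{lma}

\begin{proof}
The class $\ch_n(\Ok_{\Gamma_j})\in H^n(S\times X,\Omega^n)$ is represented by the Lelong current $[\Gamma_j]$, and $\pr_{S*}([\Gamma_j]\wedge\pr_X^*\omega)=x_j^*\omega$.
\end{proof}

Next we organize the relations $\N(X)$ in families. A \emph{datum} consists of manifolds $W$ and $V$, mappings $h\colon W\to V$ and $\tau\colon W\to X$, a line bundle $M\to W$, and line bundles $L_0,\ldots,L_v\to V$, where $v=\dim V$. Its class is
$$
\tau_!\Big(M\cdot h^*\prod(1-L_i)\Big)\in K(X).
$$
By Lemma~\ref{span}, applied to $V\times X$, these classes span $\N(X)$. A \emph{family of data} over a ball $S$ consists of proper submersions $\W\to S$ and $\V\to S$ with connected fibres, a mapping $h\colon\W\to\V$ over $S$, a mapping $\tau\colon\W\to S\times X$ over $S$, and line bundles as above on $\W$ and $\V$. The same formula defines a class $\Xi$ on $S\times X$. By base change, $\Xi_s$ is the class of the datum over $s$.

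\begin{lma}\label{count}
(i) For each family of data, $\ch(\Xi)=0$ in the Hodge cohomology of $S\times X$.

\smallskip\noindent
(ii) There is a countable collection of families such that every datum is isomorphic to a member of one of them.
\end{lma}

\begin{proof}
Since $S$ is Stein and the fibres of $\V\to S$ have dimension $v$, we have $H^k(\V,\Omega^k)=0$ for $k>v$. Hence $\ch\prod(1-L_i)=0$, and (i) follows from \eqref{rr} in Hodge cohomology.

There are countably many diffeomorphism types of compact manifolds, and on each of them the space of complex structures is second countable in the $C^\infty$ topology. By Kuranishi's theorem, \cite{Kur}, all complex structures close to a given one occur, up to isomorphism, in one proper holomorphic family. Hence every manifold is a fibre of one of countably many proper submersions over balls.

Let $\W'\to T$ and $\V'\to T'$ be two of these. The graph of a mapping from a fibre of $\W'$ to the product of a fibre of $\V'$ and $X$ is a compact connected submanifold of $\W'\times\V'\times X$. Such submanifolds form an open subset of the Douady space, which is second countable by \cite{Fuj}. Cover this subset by countably many balls $S$, and let $\W\to S$ be the universal family. The mapping $\W\to T'$ is constant on the fibres, so it comes from a mapping $S\to T'$. We let $\V$ be the pull-back of $\V'$. This accounts for all possible $(W,V,h,\tau)$.

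It remains to add the line bundles, which we do one at a time. Let $\pi\colon\W\to S$ be a proper submersion over a ball. After replacing $S$ by countably many locally closed balls, we may assume that $R^1\pi_*\Ok$ and $R^2\pi_*\Ok$ are free and commute with base change. The group $H^2(\W,\Z)$ is countable and isomorphic to that of each fibre. Each $c\in H^2(\W,\Z)$ defines a section of $R^2\pi_*\Ok$, and $c$ is the class of a line bundle on the fibre over $s$ precisely if this section vanishes at $s$. Over a ball $S'$ contained in the zero set, $c$ is the class of a line bundle $\mathcal L$ on $\pi^{-1}S'$, by the exponential sequence. Let $u_1,\ldots,u_q\in H^1(\pi^{-1}S',\Ok)$ be a frame for $R^1\pi_*\Ok$. Then $\mathcal L\otimes\exp(\sum z_iu_i)$ is a family over $S'\times\C^q$ that contains all line bundles of class $c$ on the fibres over $S'$.
\end{proof}

\begin{prop}\label{iso}
Given $a_1,\ldots,a_m\in\Q$, the set of $(x_1,\ldots,x_m)\in X^m$ such that $\sum a_j[x_j]=0$ in $\Cc^n(X)$ is covered by the images of countably many mappings $(x_1,\ldots,x_m)\colon S'\to X^m$ from balls, each of which satisfies $\sum a_jx_j^*\omega=0$ for all holomorphic forms $\omega$ on $X$.
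\end{prop}

\begin{proof}
The class of a point $x$ is that of $\Ok_x$. By Lemma~\ref{count}~(ii) the condition thus means that
$$
\sum a_j\Ok_{x_j}=\sum c_i\,\Xi_{i,s_i}\quad\text{in }K(X)
$$
for some points $s_i\in S_i$ and one of countably many finite choices of families $\Xi_i$ over $S_i$ and rational numbers $c_i$. Fix such a choice. Put $S=X^m\times\prod S_i$, and consider $\Theta=\sum a_j\Ok_{\Gamma_j}-\sum c_i\Xi_i$ on $S\times X$, where $\Gamma_j$ is the graph of the $j$th projection.

By the relative version of Serre's theorems, \cite[Ch.~IV]{BS}, $S$ is covered by countably many open balls $U$ such that $\Theta$ is a combination of vector bundles on $U\times X$, each of which is a quotient of a sum of copies of $\Ok_X(-\ell)$ for some $\ell$. These quotients are classified by a holomorphic mapping $g\colon U\to Q$, where $Q$ is an open subset of a product of Quot schemes of $X$. Thus $\Theta=(g\times\id)^*\Theta'$, where $\Theta'$ is a combination of algebraic vector bundles on $Q\times X$.

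Apply Lemma~\ref{spread} with a countable field of definition $k$. It shows that $\{s\in U;\ \Theta_s=0\}$ is a countable union of locally closed analytic sets $g^{-1}(Q')$. Hence it is a countable union of balls $S'$ such that $\Theta$ vanishes on $S'\times X$. By Lemma~\ref{count}~(i) we have $\sum a_j\ch(\Ok_{\Gamma_j})=0$ on $S'\times X$, and Lemma~\ref{forms} applies.
\end{proof}

\section{Comparison of $\A(X)$ and $\Cc(X)$}

\begin{proof}[Proof of Theorem~\ref{comp} (i) and (ii)]
Since $X$ is projective, $\ch\colon K(X)\to\A(X)$ is a ring isomorphism, \cite[Ch.~15]{Fult}. By the splitting principle it takes $\psi$ to multiplication by $2^p$ on $\A^p(X)$. Hence $\A(X)\simeq K(X)\to\Cc(X)$ is a surjective homomorphism of graded rings. It is the cycle mapping, since in both rings $[Z]$ is the leading term of $\ch(\Ok_Z)$. Its kernel is homologically trivial since the cohomological Chern character factors through $\Cc(X)$. This proves (i).

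Let $\omega$ be a holomorphic $p$-form, and assume that the points of a subvariety $Y$ of dimension less than $p$ span $\Cc^n(X)$. Each $x_0\in X$ then satisfies a relation $[x_0]=\sum a_j[x_j]$ with $x_j\in Y$ and $a_j\in\Q$. Apply Proposition~\ref{iso} to all these tuples of coefficients, and restrict each mapping to the analytic subset where $x_1,\ldots,x_m\in Y$. We obtain countably many mappings $(x_0,\ldots,x_m)\colon S''\to X\times Y^m$ from balls, such that $x_0^*\omega=\sum a_jx_j^*\omega$ and such that the images of the $x_0$ cover $X$. By Sard's theorem one of the $x_0$ is a submersion at some point. On the other hand $x_j^*\omega=0$ for $j\ge1$, since $\dim Y<p$. Thus $x_0^*\omega=0$, and so $\omega=0$.

Finally, let $Y$ be a smooth complete intersection curve in $X$. Its Jacobian maps onto the Albanese variety of $X$. If all zero-cycles with vanishing degree and Albanese class were zero in $\Cc^n(X)$, then the points of $Y$ would span $\Cc^n(X)$. This is impossible if $p\ge2$.
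\end{proof}

We now turn to the counterexamples. For $\alpha$ in the upper half-plane $\Hh$ let $E_\alpha=\C/(\Z+\alpha\Z)$. Let
$$
x(z;\alpha)=\frac{g_2(\alpha)}{g_3(\alpha)}\,\wp(z;\alpha).
$$
This function is unchanged if $z$ and the lattice are multiplied by the same constant. If $g_2g_3\ne0$, it is a nonconstant rational function on $E_\alpha$ that is defined over any field of definition of $E_\alpha$.

\begin{lma}\label{transc}
If $1,z_1,\ldots,z_s\in\C$ are linearly independent over $\Q$, then the meromorphic functions $j(\alpha),x(z_1;\alpha),\ldots,x(z_s;\alpha)$ on $\Hh$ are algebraically independent over $\C$.
\end{lma}

\begin{proof}
Assume that they are annihilated by a polynomial $P\ne0$. If we replace $\alpha$ by $\alpha/(k\alpha+1)$, $k\in\Z$, then $j$ is unchanged and the lattice is divided by $k\alpha+1$. Hence
\begin{equation}\label{mono}
P\big(j(\alpha),x(z_1+k\alpha z_1;\alpha),\ldots,x(z_s+k\alpha z_s;\alpha)\big)=0,\quad k\in\Z.
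\end{equation}
Outside a countable set of $\alpha$ the following holds. The curve $E_\alpha$ has no complex multiplication, the polynomial $P(j(\alpha),\cdot)$ is nonzero, and no $z_i+k\alpha z_i$ is a lattice point. Moreover, the points $\alpha z_i\in E_\alpha$ are linearly independent over $\Z$, since a relation $\alpha(\sum m_iz_i-b)=a$ with integer coefficients and $m\ne0$ determines $\alpha$.

Fix such an $\alpha$. Each proper closed subgroup of $E_\alpha^s$ is contained in the kernel of a nonzero integral linear form. The multiples of $(\alpha z_1,\ldots,\alpha z_s)$ are therefore Zariski dense in $E_\alpha^s$. By \eqref{mono} a nonzero rational function on $E_\alpha^s$ vanishes on a translate of this set, which is a contradiction.
\end{proof}

Let $X=E_{\alpha_1}\times\cdots\times E_{\alpha_p}$. For $\mu=e^{2\pi iz}\in\C^*$ let $P_{\ell,\mu}$ be the pull-back to $X$ of the flat line bundle on $E_{\alpha_\ell}$ with monodromy $1$ along the period $1$ and monodromy $\mu$ along $\alpha_\ell$. This bundle on $E_{\alpha_\ell}$ has a meromorphic section, a quotient of two theta functions, with divisor $\pm([z]-[0])$. The sign only depends on the convention for monodromy and plays no role below.

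\begin{prop}\label{indep}
Let $G\subset\C^*$ be a countable subgroup. For very general $(\alpha_1,\ldots,\alpha_p)$ the linear mapping
$$
\iota\colon(G\otimes\Q)^{\otimes p}\to\A^p(X),\quad\mu_1\otimes\cdots\otimes\mu_p\mapsto c_1(P_{1,\mu_1})\cdots c_1(P_{p,\mu_p}),
$$
is injective.
\end{prop}

\begin{proof}
We may assume that $G$ is free with basis $\mu_i=e^{2\pi iz_i}$, $i=1,\ldots,s$. Then $1,z_1,\ldots,z_s$ are linearly independent over $\Q$. By Lemma~\ref{transc} the $p(s+1)$ functions $j(\alpha_\ell)$ and $x(z_i;\alpha_\ell)$ on $\Hh^p$ are algebraically independent. At a very general point their values are therefore algebraically independent over $\Q$. Let $k$ be the algebraic closure of $\Q(j(\alpha_1),\ldots,j(\alpha_p))$. Then
$$
Q=E_{\alpha_1}^s\times\cdots\times E_{\alpha_p}^s
$$
is defined over $k$. Denote the coordinates on $Q$ by $w_{\ell i}$. The point $t$ where $w_{\ell i}=z_i$ for all $\ell$ and $i$ is generic over $k$.

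Assume that $\sum_Ic_I\,\mu_{i_1}\otimes\cdots\otimes\mu_{i_p}$ is in the kernel of $\iota$. Then the family of zero-cycles
$$
\sum_Ic_I\,([w_{1i_1}]-[0])\times\cdots\times([w_{pi_p}]-[0]),\quad w\in Q,
$$
vanishes in $\A(X)\simeq K(X)$ at $t$. By Lemma~\ref{spread} the corresponding combination of structure sheaves of graphs vanishes on $Q'\times X$, where $Q'\subset Q$ is Zariski open and nonempty. Apply Lemma~\ref{forms} to the invariant $p$-form on $X$. The terms that contain a factor $[0]$ do not contribute, so
$$
\sum_Ic_I\,dw_{1i_1}\wedge\cdots\wedge dw_{pi_p}=0
$$
on $Q'$. Hence all $c_I$ vanish.
\end{proof}

Let $\Lambda=\oplus_\ell(\Z+\alpha_\ell\Z)$ be the fundamental group of $X$, and let $e\colon\Lambda\to\Z$ be the sum of the coefficients of the $\alpha_\ell$. Given an automorphism $g$ of a manifold $F$ we form the fibre bundle
\begin{equation}\label{susp}
f\colon W=(\C^p\times F)/\Lambda\to X,\qquad\gamma\cdot(w,y)=(w+\gamma,g^{e(\gamma)}y).
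\end{equation}
The sheaf $R^qf_*\Omega^i_{W/X}$ is the flat bundle with fibre $H^q(F,\Omega^i_F)$ on which $\gamma$ acts through $g^{e(\gamma)}$. It is thus filtered by the line bundles $P_\mu:=P_{1,\mu}\otimes\cdots\otimes P_{p,\mu}$, where $\mu$ runs through the eigenvalues of $g$. Since $c_1(P_{\ell,\mu})^2=0$, we have
\begin{equation}\label{chp}
\ch_p(P_\mu)=\iota(\mu^{\otimes p})\quad\text{in }\A^p(X).
\end{equation}

\begin{proof}[Proofs of Theorem~\ref{fail} and Theorem~\ref{comp} (iii)]
Let $p=2$, and choose $X$ by Proposition~\ref{indep} with $G=\overline\Q{}^*$. Let $F=E\times E$, where $E$ is any elliptic curve, and for $m\geq1$ let
$$
g=\begin{pmatrix}1&2\\2m&4m+1\end{pmatrix}\in SL_2(\Z).
$$
The eigenvalues of $g$ on $H^1(F,\Ok)$ are $\lambda_m^{\pm1}$, where $\lambda_m=2m+1+2\sqrt{m(m+1)}$, and $g$ acts trivially on $H^0(F,\Ok)$ and $H^2(F,\Ok)$. For the bundle \eqref{susp} we therefore have $f_!\Ok_W=2-P_{\lambda_m}-P_{\lambda_m}^{-1}$. By \eqref{chp},
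\begin{equation}\label{nonzero}
\ch(f_!\Ok_W)=-2\,\iota(\lambda_m\otimes\lambda_m),
\end{equation}
and this is nonzero since $\lambda_m$ is not a root of unity.

The origin of $F$ gives a section of $f$, so $\pi_1(W)=\pi_1(F)\rtimes\Lambda$. Since $g$ is the identity modulo $2$, each nontrivial character $\pi_1(F)\to\{\pm1\}$ extends to $\pi_1(W)$. Let $L$ be the associated flat line bundle. Then $L^{\otimes2}$ is trivial. The restriction of $L$ to any fibre is a nontrivial element of $\mathrm{Pic}^0(F)$, and so it has no cohomology. Thus $f_!L=0$, which proves Theorem~\ref{fail}.

Since $(1-L)^5=16(1-L)$ and $\dim W=4$, we have $1-L\in\N(W)$. Hence $f_!\Ok_W=f_!(1-L)$ is in $\N(X)$, and the classes \eqref{nonzero} are in the kernel of $\A^2(X)\to\Cc^2(X)$. If $m$ is prime, then $m$ ramifies in $\Q(\lambda_m)$, so infinitely many different quadratic fields occur. The Galois group of $\Q$ acts on $\lambda_m\in G\otimes\Q$ through the quadratic character of $\Q(\lambda_m)$. Hence infinitely many of the $\lambda_m$ are linearly independent in $G\otimes\Q$, and then so are the corresponding $\lambda_m\otimes\lambda_m$. This proves Theorem~\ref{comp}~(iii).
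\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}]
Consider the bundle \eqref{susp}, and let $\xi=\sum(-1)^i\Omega^i_{W/X}$ and $d=\dim F$. By the splitting principle, $\xi\cdot\td(T_{W/X})=c_d(T_{W/X})$ in $\Cc(W)$. By \eqref{rr}, therefore, $f_!\xi=f_*c_d(T_{W/X})$ lies in $\Cc^0(X)$. By Theorem~\ref{univ}, $\ch_p(f_!\xi)$ vanishes in every Riemann--Roch theory if $p\ge1$.

Let $m_\mu$ be the multiplicity of $\mu$ as an eigenvalue of $g$ on the even cohomology of $F$ minus its multiplicity on the odd cohomology. By the Fr\"olicher spectral sequence one can compute $m_\mu$ in Dolbeault cohomology. In view of \eqref{chp} we thus have, in $\A^p(X)$,
$$
\ch_p(f_!\xi)=\iota\Big(\sum_\mu m_\mu\,\mu^{\otimes p}\Big).
$$
Let $G$ be the group generated by the eigenvalues. For $v\in G\otimes\Q$ let $m_v$ be the sum of $m_\mu$ over all $\mu$ with image $v$. The Lefschetz number of $g^k$ is $\sum m_\mu\mu^k$. If $m_v=0$ for all $v\ne0$, then this number is the same for all $k$ that annihilate the torsion of $G$, contrary to the hypothesis. So $m_v\neq0$ for some $v\ne0$.

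Choose a linear form $\ell$ on $G\otimes\Q$ that takes distinct nonzero values at the nonzero $v$ that occur. By Vandermonde's determinant, $\sum m_v\ell(v)^p\ne0$ for some $p\ge1$. If $F$ has no odd cohomology, then all $m_v\ge0$ and $p=2$ will do. For this $p$ we have $\sum m_\mu\mu^{\otimes p}\neq0$, and it remains to choose $X$ by Proposition~\ref{indep}.
\end{proof}

\begin{remark}
In Theorem~\ref{fail} we have $1-L=2^{1-r}(1-L)^r$ for all $r\geq1$. Thus $1-L$ belongs to every step of the rational $\gamma$-filtration on $W$, whereas $f_!(1-L)$ is nonzero on a projective surface, where the third step vanishes. So direct images under holomorphic submersions do not respect the $\gamma$-filtration up to any shift, and the formulation of Riemann--Roch in \cite{SGA6} also fails in the analytic category.
\end{remark}

\end{document}
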